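\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Motion of the Solar System through noncommutative phase space and the weak equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The motion of the Moon and the planets is studied in noncommutative phase space of canonical type, with different parameters of noncommutativity for different particles. Momentum noncommutativity singles out a rest frame. We show that if the Solar System moves in this frame, two bodies with different ratios $\alpha=\eta/m$ of the parameter of momentum noncommutativity to mass acquire a constant relative acceleration, which polarizes their orbit. From the published perihelion precessions of the Earth and Mars we find that $\alpha$ differs by less than about $3\cdot10^{-20}\,\mathrm{s}^{-1}$ between the neutron and the hydrogen atom, and $3\cdot10^{-22}\,\mathrm{s}^{-1}$ between the Earth and the Moon. These $95\%$ limits hold for any rest frame, provided the present phase of the Sun on its Galactic orbit is regarded as random. For the frame of the cosmic microwave background this proviso is not needed and the limits are ten times stronger. In that frame Lunar laser ranging alone gives $3\cdot10^{-22}\,\mathrm{s}^{-1}$ with no model of composition. The previous limit for the Earth and the Moon was of the order of $10^{-20}\,\mathrm{s}^{-1}$.
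\end{abstract}

\section{Introduction}

Noncommuting coordinates go back to Snyder \cite{Snyder} and have reappeared in string theory and quantum gravity \cite{Witten,Doplicher}. In the planar noncommutative phase space of canonical type one postulates
\begin{equation}
[X_1,X_2]=i\hbar\theta,\qquad [X_i,P_j]=i\hbar\delta_{ij},\qquad [P_1,P_2]=i\hbar\eta, \label{alg}
\end{equation}
with constant $\theta$ and $\eta$. Limits on these parameters have been drawn from the gravitational quantum well \cite{Bertolami}, from atomic physics \cite{Review} and from the orbit of Mercury \cite{Romero,GT19}.

The weak equivalence principle requires that free fall be independent of the mass and composition of a body. Its status under (\ref{alg}) was discussed in \cite{Bastos,Leal,G13,GT17} and reviewed in \cite{GT23}. Gnatenko and Tkachuk showed \cite{GT17} that the principle holds if the combinations
\begin{equation}
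\alpha=\frac{\eta}{m},\qquad \gamma=m\theta
\end{equation}
are the same for all particles. In \cite{GT18} they tested these conditions on the Earth and the Moon falling toward the Sun, which was placed at rest. Lunar laser ranging then gave
\begin{equation}
|\Delta\alpha|\lesssim10^{-20}\,\mathrm{s}^{-1},\qquad |\Delta\gamma|\lesssim10^{-7}\,\mathrm{s}, \label{old}
\end{equation}
where $\Delta\alpha=\alpha_E-\alpha_M$ and $\Delta\gamma=\gamma_E-\gamma_M$. We know of no stronger published limit on $\Delta\alpha$. The later bound from Mercury \cite{GT19} assumes that the conditions hold, so it does not test them. Present ranging data \cite{Biskupek,Ke} lower the estimate of \cite{GT18} only by a factor of about three.

In this paper we take into account that the Sun moves. This produces a violation of the weak equivalence principle which is absent from \cite{GT18} and gives much stronger limits on the differences of $\alpha$.

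Several known ideas are used. The mechanism is analogous to the motional Stark effect of an atom crossing a magnetic field \cite{Avron}. The polarization of an orbit by a constant force was studied for binary pulsars by Damour and Sch\"afer \cite{DS}, who also treated an unknown angle as a random variable. It was studied for the Moon in \cite{Nordtvedt,DV,DD} and for the planets in \cite{Iorio}. What is new here is the identification of such a force in noncommutative phase space, the resulting limits, and a form of these limits that does not depend on the rest frame.

In Section 2 we obtain the equations for a moving system of bodies. Section 3 applies them to the Moon and the planets. Limits for a given rest frame are found in Section 4, and for an arbitrary one in Section 5. Section 6 contains the conclusions.

\section{Features of motion of a system of bodies in noncommutative phase space}

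As in \cite{GT18}, the plane of (\ref{alg}) is the ecliptic and orbital inclinations are neglected. Vectors lie in this plane unless stated otherwise, and ${\bf z}$ is its unit normal. The Poisson brackets are
\begin{equation}
\{X_1^a,X_2^b\}=\delta^{ab}\theta_a,\quad \{X_i^a,P_j^b\}=\delta^{ab}\delta_{ij},\quad \{P_1^a,P_2^b\}=\delta^{ab}\eta_a .
\end{equation}

A body $B$ of mass $m_B=\sum_a m_a$ has the effective parameters $\eta_B=\sum_a\eta_a$ and $\theta_B=\sum_a m_a^2\theta_a/m_B^2$ \cite{GT17}. Equivalently,
\begin{equation}
\alpha_B=\sum_a\frac{m_a}{m_B}\,\alpha_a,\qquad \gamma_B=\sum_a\frac{m_a}{m_B}\,\gamma_a . \label{mean}
\end{equation}
Following \cite{GT18}, we neglect the influence of the internal motion of a body on its center of mass.

Let $H=\sum_a{\bf P}_a^2/2m_a+U$, where $U$ depends on differences of coordinates. With ${\bf g}_a=-m_a^{-1}\partial U/\partial{\bf X}_a$, the equations of motion are
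\begin{equation}
\dot{\bf X}_a=\frac{{\bf P}_a}{m_a}+\gamma_a\,{\bf z}\times{\bf g}_a,\qquad
\dot{\bf P}_a=m_a{\bf g}_a+\alpha_a\,{\bf P}_a\times{\bf z}. \label{ham}
\end{equation}
Eliminating ${\bf P}_a$ and using $({\bf z}\times{\bf g}_a)\times{\bf z}={\bf g}_a$, we get the exact equation
\begin{equation}
\ddot{\bf X}_a=(1-\alpha_a\gamma_a)\,{\bf g}_a+\alpha_a\,\dot{\bf X}_a\times{\bf z}+\gamma_a\,{\bf z}\times\dot{\bf g}_a . \label{exact}
\end{equation}
The quantities ${\bf g}_a$ and $\dot{\bf g}_a$ depend only on relative positions and velocities, but the second term contains the velocity itself. So (\ref{exact}) holds in one inertial frame, which we call the rest frame of the algebra.

Let us add the same vector ${\bf w}$ to all initial velocities. The initial value of $\ddot{\bf X}_b-\ddot{\bf X}_a$ then changes by
\begin{equation}
{\bf A}=(\alpha_b-\alpha_a)\,{\bf w}\times{\bf z}. \label{A}
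\end{equation}
On the other hand, suppose that all $\alpha_a$ equal $\alpha$. Let $\boldsymbol{\xi}(t)$ solve $\ddot{\boldsymbol{\xi}}=\alpha\dot{\boldsymbol{\xi}}\times{\bf z}$ with $\boldsymbol{\xi}(0)=0$ and $\dot{\boldsymbol{\xi}}(0)={\bf w}$. Then ${\bf X}_a+\boldsymbol{\xi}$ solves (\ref{exact}) whenever ${\bf X}_a$ does. Thus, to all orders in the parameters, \emph{the relative motion is independent of the common velocity of the bodies if and only if $\eta/m$ is the same for all of them.} No condition on $\gamma_a$ is involved.

From now on ${\bf w}$ is the ecliptic projection of the velocity of the Solar System in the rest frame of the algebra. It is constant to better than $1$ m/s over fifty years of observations. We write ${\bf X}_a={\bf w}t+{\bf x}_a$ and keep the first order in $\alpha$ and $\gamma$. For a pair of bodies $a,b$ with mass fractions $\mu_a+\mu_b=1$ we put
\begin{gather}
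{\bf r}={\bf x}_b-{\bf x}_a,\quad {\bf R}=\mu_a{\bf x}_a+\mu_b{\bf x}_b,\quad
{\bf g}={\bf g}_b-{\bf g}_a,\quad {\bf g}_c=\mu_a{\bf g}_a+\mu_b{\bf g}_b,\nonumber\\
\bar\alpha=\mu_a\alpha_b+\mu_b\alpha_a,\qquad \bar\gamma=\mu_a\gamma_b+\mu_b\gamma_a .\nonumber
\end{gather}
Subtracting the two equations (\ref{exact}) gives
\begin{multline}
\ddot{\bf r}={\bf g}+{\bf A}+\bar\alpha\,\dot{\bf r}\times{\bf z}+\bar\gamma\,{\bf z}\times\dot{\bf g}\\
+(\alpha_b-\alpha_a)\,\dot{\bf R}\times{\bf z}+(\gamma_b-\gamma_a)\,{\bf z}\times\dot{\bf g}_c . \label{rel}
\end{multline}
Only ${\bf A}$ depends on ${\bf w}$. The estimate (\ref{old}) comes from the last two terms.

\section{Earth-Moon and Sun-planet systems in noncommutative phase space}

Let $a$ be the Earth and $b$ the Moon. Their center of mass circles the Sun with angular velocity $n'=1.991\cdot10^{-7}\,\mathrm{s}^{-1}$, so that
\[
{\bf g}_c=-n'^2{\bf R},\qquad \dot{\bf R}\times{\bf z}=n'{\bf R},\qquad {\bf z}\times\dot{\bf g}_c=-n'{\bf g}_c .
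\]
The last two terms of (\ref{rel}) add up to $\delta\,{\bf g}_c$, where
\begin{equation}
\delta=\frac{\Delta\alpha}{n'}+n'\Delta\gamma . \label{eot}
\end{equation}
This is the E\"otv\"os parameter of \cite{GT18}. It makes the Earth-Moon distance oscillate as $\cos D$, where $D$ is the synodic angle, with amplitude $2.94\cdot10^{10}|\delta|$ m \cite{Ke}.

For the constant acceleration ${\bf A}=-\Delta\alpha\,{\bf w}\times{\bf z}$ we use the result of Damour and Vokrouhlick\'y \cite{DV}, in the form of Eqs.~(26)--(27) of \cite{DD}. In the Hill problem, a constant acceleration of the Moon relative to the Earth, directed to longitude $\lambda_A$, changes the distance by
\begin{equation}
\delta r=-\frac{2S|{\bf A}|}{n'^2}\Big[\cos(\lambda-\lambda_A)+\frac{1}{5.94}\cos(\lambda-2D-\lambda_A)+\dots\Big]. \label{sid}
\end{equation}
Here $\lambda$ is the mean longitude of the Moon and $S=0.5050$, so $2S/n'^2=2.55\cdot10^{13}\,\mathrm{s}^2$.

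The leading term of (\ref{sid}) has the period of the sidereal month. The other perturbations in (\ref{rel}) contain no fixed direction. When the eccentricities are neglected they are periodic in $D$ in the frame rotating with the Sun, and they generate only harmonics of $D$. So they cannot cancel the sidereal term. For $|{\bf w}|=363$ km/s this term is about $60$ times larger than the synodic term produced by the same $\Delta\alpha$.

Now let $a$ be the Sun and $b$ a planet $P$, and denote $\Delta_P=\alpha_P-\alpha_S$. The attraction of the other planets is included in the ephemerides, so for the additional effect we may treat the pair as isolated. Then ${\bf g}_c=0$. The velocity $\dot{\bf R}$, about $13$ m/s, is negligible, and $\bar\alpha\simeq\alpha_P$, $\bar\gamma\simeq\gamma_P$.

Equation (\ref{rel}) is now the equation of a unit mass with parameters $\alpha_P,\gamma_P$ in the potential $-\kappa/r-{\bf A}\cdot{\bf r}$, where $\kappa=G(m_S+m_P)$. To first order its coordinate and momentum are represented by ${\bf q}+\frac12\gamma_P\,{\bf z}\times{\bf p}$ and ${\bf p}-\frac12\alpha_P\,{\bf z}\times{\bf q}$, with canonical ${\bf q},{\bf p}$. The Kepler Hamiltonian acquires the correction
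\begin{equation}
H_1=-{\bf A}\cdot{\bf q}-\frac{\alpha_P}{2}h-\frac{\gamma_P\kappa h}{2q^3},\qquad h={\bf z}\cdot({\bf q}\times{\bf p}).
\end{equation}

Let the orbit have semimajor axis $a$, eccentricity $e$ and mean motion $n$. Let $\hat{\bf e}=(\cos\varpi,\sin\varpi)$ point to the perihelion. We use $\langle{\bf q}\rangle=-\frac32ae\,\hat{\bf e}$ and $\langle q^{-3}\rangle=a^{-3}(1-e^2)^{-3/2}$. In terms of $L=na^2$ and $h=L\sqrt{1-e^2}$, the orbital average is
\begin{equation}
\langle H_1\rangle=\frac32ae\,{\bf A}\cdot\hat{\bf e}-\frac{\alpha_P}{2}h-\frac{\gamma_Pn^2L^3}{2h^2}.
\end{equation}
The perihelion advances at the rate $\partial\langle H_1\rangle/\partial h$ taken at fixed $L$ and $\varpi$. Since $\partial e/\partial h=-h/(L^2e)$ and ${\bf A}\cdot\hat{\bf e}=-\Delta_P\,{\bf w}\cdot(\hat{\bf e}\times{\bf z})$, we obtain
\begin{gather}
\dot\varpi_P=k_P\Delta_P\,{\bf w}\cdot{\bf u}_P-\frac{\alpha_P}{2}+\frac{\gamma_Pn^2}{(1-e^2)^{3/2}}, \label{prec}\\
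k_P=\frac{3\sqrt{1-e^2}}{2nae},\qquad {\bf u}_P=(\sin\varpi,-\cos\varpi).\nonumber
\end{gather}
Precessions of the type of the last two terms were considered in \cite{Romero,GT19}. The first term is enhanced by the factor $k_P|{\bf w}|$, which for the Earth and $|{\bf w}|=363$ km/s exceeds $10^3$.

The J2000 mean elements give the following values.
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $e$ & $na$, km/s & $\varpi$ & $k_P$, s/km & ${\bf u}_P$\\
\hline
Earth ($E$) & 0.01671 & 29.785 & $102.94^\circ$ & 3.013 & $(0.9746,\ 0.2239)$\\
Mars ($Ma$) & 0.09339 & 24.129 & $336.06^\circ$ & 0.663 & $(-0.4058,-0.9139)$\\
\hline
\end{tabular}
\end{center}

\section{Estimation of the effect of noncommutativity for a given rest frame}

In this section a limit is the modulus of the measured value plus two standard deviations.

We first fix the benchmark. The input of \cite{GT18}, $|\delta|\le2.1\cdot10^{-13}$, gives $|\Delta\alpha|\le4.2\cdot10^{-20}\,\mathrm{s}^{-1}$ before the rounding made in (\ref{old}). The most precise value now available is $(-2.1\pm2.4)\cdot10^{-14}$ \cite{Biskupek}. With $\Delta\gamma$ neglected, it gives
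\begin{equation}
|\Delta\alpha|\le1.4\cdot10^{-20}\,\mathrm{s}^{-1}. \label{bench}
\end{equation}
The E\"otv\"os parameter measured by MICROSCOPE \cite{Touboul} is more accurate but less useful here. In (\ref{eot}) $n'$ must be replaced by the orbital frequency $1.06\cdot10^{-3}\,\mathrm{s}^{-1}$ of the satellite, so an accuracy of $3\cdot10^{-15}$ corresponds at best to $3\cdot10^{-18}\,\mathrm{s}^{-1}$.

Coordinate noncommutativity is settled by (\ref{mean}), because a weighted mean cannot exceed its largest term. Suppose that $\hbar|\theta|\le(1\,\mathrm{fm})^2$ for electrons and nucleons, which is far weaker than the low-energy limits reviewed in \cite{Review}. Then every body has $|\gamma_B|\le1.6\cdot10^{-23}$ s, and so $|\Delta\gamma|\le3.2\cdot10^{-23}$ s. This replaces the second limit in (\ref{old}), but it is inherited from microscopic physics and is not a new measurement. For the estimates below even $|\gamma_P|\sim10^{-7}$ s would be negligible.

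Zhang, M\"uller and Biskupek \cite{Zhang} searched the Lunar ranging residuals for the sidereal oscillation caused by an acceleration toward the Galactic center. They found the amplitude $0.6\pm1.0$ mm. The longitude of the Galactic center is $266.8^\circ$, and the component of ${\bf w}\times{\bf z}$ in this direction has the modulus
\[
w_G=|0.9985\,w_1-0.0551\,w_2|.
\]
From (\ref{sid}) we find
\begin{equation}
|\Delta\alpha|\,w_G\le\frac{2.6\ \mathrm{mm}}{2.55\cdot10^{13}\,\mathrm{s}^2}=1.02\cdot10^{-16}\ \mathrm{m/s^2}. \label{llr}
\end{equation}
For the frame of the cosmic microwave background (CMB), the acceleration ${\bf A}$ happens to lie within about $5^\circ$ of the line that was tested.

For the planets we use the additional perihelion precessions of the ephemeris EPM2011 (Table 4 of \cite{Pitjeva}),
\begin{equation}
\Pi_E=0.19\pm0.19,\qquad \Pi_{Ma}=-0.020\pm0.037 . \label{data}
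\end{equation}
The unit is one milliarcsecond per century, $1\ \mathrm{mas/cy}=1.536\cdot10^{-18}\,\mathrm{s}^{-1}$.

To pass from bodies to particles, note that a neutral body has equal numbers of protons and electrons. Let $f_B$ be the mass fraction of its neutrons, and let $\alpha_H=(\eta_p+\eta_e)/(m_p+m_e)$. Then (\ref{mean}) reads
\begin{equation}
\alpha_B=\alpha_H+f_B\,\sigma,\qquad \sigma=\alpha_n-\alpha_H. \label{sigma}
\end{equation}
Silicates have $f\simeq0.50$ and iron has $f=0.535$, so $f\simeq0.51$ for both the Earth and Mars. An Earth with a $32\%$ iron core and a Moon without iron \cite{DD} give the upper value $f_E-f_M=0.011$. Hydrogen makes up at least $66\%$ of the mass of the Sun \cite{Bahcall}, and the rest is mostly helium, so $f_S\le0.17$. Therefore
\begin{equation}
|\Delta_E|,\ |\Delta_{Ma}|\ge0.34\,|\sigma|,\qquad |\Delta\alpha|\le0.011\,|\sigma|. \label{comp}
\end{equation}
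The Sun and a planet differ in composition thirty times more than the Earth and the Moon do. For comparison, (\ref{bench}) constrains $\sigma$ only at the level of $1.3\cdot10^{-18}\,\mathrm{s}^{-1}$.

We now subtract (\ref{prec}) for Mars from (\ref{prec}) for the Earth. The unknown $\alpha_H$ cancels, and $\Delta_{Ma}=\Delta_E$ to a few percent. The remainder $(\alpha_E-\alpha_{Ma})/2$ is below $0.02|\Delta_E|$ and can be dropped. This leaves
\begin{equation}
\dot\varpi_E-\dot\varpi_{Ma}=\Delta_E\,{\bf b}\cdot{\bf w},\qquad {\bf b}=k_E{\bf u}_E-k_{Ma}{\bf u}_{Ma}=(3.206,\ 1.280)\ \mathrm{s/km}.
\end{equation}
The correlation of the errors in (\ref{data}) is not published, so we add them linearly. The limit on the difference is $0.21+2\cdot0.227=0.664$ mas/cy, that is,
\begin{equation}
|\Delta_E|\,|{\bf b}\cdot{\bf w}|\le1.02\cdot10^{-18}\,\mathrm{s}^{-1}. \label{pl}
\end{equation}

Inequalities (\ref{llr}) and (\ref{pl}) apply to any given frame. Below they are evaluated for three natural ones, with the velocities of \cite{Planck} projected on the ecliptic. The limits are in s$^{-1}$, and the last two columns use (\ref{comp}).
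\begin{center}
\small
\begin{tabular}{lccccc}
\hline
 & & Moon & \multicolumn{3}{c}{Earth and Mars}\\
Frame & ${\bf w}$, km/s & $|\Delta\alpha|$ & $|\Delta_E|$ & $|\sigma|$ & $|\Delta\alpha|$\\
\hline
CMB & $(-359.0,\ 52.6)$ & $2.8\cdot10^{-22}$ & $9.4\cdot10^{-22}$ & $2.8\cdot10^{-21}$ & $3.0\cdot10^{-23}$\\
Local Group & $(164.5,\ 10.6)$ & $6.2\cdot10^{-22}$ & $1.9\cdot10^{-21}$ & $5.5\cdot10^{-21}$ & $6.1\cdot10^{-23}$\\
Galaxy & $(117.4,-38.8)$ & $8.5\cdot10^{-22}$ & $3.1\cdot10^{-21}$ & $9.2\cdot10^{-21}$ & $1.0\cdot10^{-22}$\\
\hline
\end{tabular}
\end{center}
In the CMB frame the Lunar limit is $50$ times stronger than (\ref{bench}) and uses no information on composition. The planetary limit is $450$ times stronger than (\ref{bench}).

\section{Estimation for an arbitrary rest frame}

The algebra does not say what its rest frame is, and (\ref{llr}), (\ref{pl}) become empty when ${\bf w}=0$. However, the Sun revolves around the Galaxy and cannot stay at rest in any inertial frame. A small ${\bf w}$ today would be a coincidence, and we can bound its probability.

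We write the three-dimensional velocity of the Sun as
\begin{equation}
{\bf W}={\bf W}_0+V{\bf t}(\varphi),\qquad {\bf t}(\varphi)={\bf i}\cos\varphi+{\bf j}\sin\varphi .
\end{equation}
Here ${\bf W}_0$ is arbitrary, and $V=230$ km/s is the circular velocity (a larger value strengthens the result). The Galactic plane is spanned by the vectors
\[
{\bf i}=(-0.0549,-0.9938,-0.0965),\qquad {\bf j}=(0.4941,-0.1110,\ 0.8623),
\]
given in ecliptic coordinates. We keep the planetary elements fixed. Our statistical assumption is that the phase $\varphi$ is uniformly distributed and independent of ${\bf W}_0$, of the parameters of noncommutativity and of the measurement errors.

By (\ref{prec}) the measured precessions have the form
\begin{equation}
\Pi_P=k_P\Delta_PV\,\boldsymbol{\nu}_P\cdot{\bf t}(\varphi)+c_P, \label{Pi}
\end{equation}
where $\boldsymbol{\nu}_P$ is the projection of ${\bf u}_P$ on the Galactic plane. In the basis ${\bf i},{\bf j}$,
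\[
\boldsymbol{\nu}_E=(-0.276,\ 0.457),\qquad \boldsymbol{\nu}_{Ma}=(0.931,-0.099).
\]
The constants $c_P$ contain the contribution of ${\bf W}_0$, the last two terms of (\ref{prec}) and the errors. We place no restriction on them, so cancellations between different effects are allowed.

The observed values (\ref{data}) satisfy
\begin{equation}
|\Pi_E|\le d_E=0.20\ \mathrm{mas/cy},\qquad |\Pi_{Ma}|\le d_{Ma}=0.04\ \mathrm{mas/cy}, \label{event}
\end{equation}
where $d_P$ are the quoted uncertainties rounded upward. Let us bound the probability of (\ref{event}) for a given $\Delta_*=\min(|\Delta_E|,|\Delta_{Ma}|)$.

Fix $c_P$, and let $\varphi_1,\varphi_2$ be any two phases at which (\ref{event}) holds. Put
\[
{\bf y}=\frac{\Delta_*V}{2}\big[{\bf t}(\varphi_1)-{\bf t}(\varphi_2)\big],\qquad |{\bf y}|=\Delta_*V\Big|\sin\frac{\varphi_1-\varphi_2}{2}\Big| .
\]
Subtracting (\ref{Pi}) at the two phases removes $c_P$ and gives
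\begin{equation}
|\boldsymbol{\nu}_P\cdot{\bf y}|\le\ell_P=\frac{d_P}{k_P},\qquad \ell_E=1.02\cdot10^{-16}\ \mathrm{m/s^2},\quad \ell_{Ma}=0.93\cdot10^{-16}\ \mathrm{m/s^2}.
\end{equation}
These two inequalities confine ${\bf y}$ to a parallelogram in the Galactic plane. Its farthest vertex lies at the distance
\begin{equation}
\Lambda=\max_\pm\frac{|\ell_E\boldsymbol{\nu}_{Ma}\pm\ell_{Ma}\boldsymbol{\nu}_E|}{|\boldsymbol{\nu}_E\times\boldsymbol{\nu}_{Ma}|}
=\frac{1.314\cdot10^{-16}\ \mathrm{m/s^2}}{0.398}=3.3\cdot10^{-16}\ \mathrm{m/s^2}.
\end{equation}

Hence any two admissible phases are separated on the circle by at most $\chi=2\arcsin(\Lambda/\Delta_*V)$. For $\chi<2\pi/3$ they all lie in one arc of length $\chi$. Indeed, they lie within $\pm\chi$ of any one of them. Two points of that interval cannot be within $\chi$ of each other the other way around the circle, because $2\pi-2\chi>\chi$. So the probability of (\ref{event}) obeys
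\begin{equation}
{\cal P}\le\frac1\pi\arcsin\frac{\Lambda}{\Delta_*V}\qquad\mbox{if}\quad\frac{\Lambda}{\Delta_*V}<\frac{\sqrt3}{2}. \label{prob}
\end{equation}
The right-hand side does not depend on $c_P$. The bound therefore survives averaging over any distribution of the errors, and it holds for every ${\bf W}_0$.

For $\Delta_*>\Lambda/(V\sin9^\circ)$ the observed outcome (\ref{event}) would have a probability below $5\%$. Thus, \emph{for any rest frame of the algebra and any values of $\gamma_a$ and $\alpha_H$, at the $95\%$ confidence level}
\begin{equation}
\Delta_*\le9.2\cdot10^{-21}\,\mathrm{s}^{-1}. \label{free}
\end{equation}
With (\ref{comp}) this gives our main result,
\begin{equation}
\left|\frac{\eta_n}{m_n}-\frac{\eta_p+\eta_e}{m_p+m_e}\right|\le2.7\cdot10^{-20}\,\mathrm{s}^{-1},\qquad
\left|\frac{\eta_E}{m_E}-\frac{\eta_M}{m_M}\right|\le3.0\cdot10^{-22}\,\mathrm{s}^{-1}. \label{main}
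\end{equation}
The second limit is about $140$ times stronger than the unrounded limit of \cite{GT18} and about $45$ times stronger than (\ref{bench}).

The scope of these results is as follows.

(i) The values (\ref{data}) and the amplitude of \cite{Zhang} were obtained without the force (\ref{A}) in the dynamical model. As is usual in such estimates \cite{GT19,Iorio}, we read them as measurements of the corresponding effects. The force also makes $e$ drift, but to leading order in $e$ the resulting signal is in quadrature with that of the precession. We have not refitted the ranging data. The independent ephemeris INPOP10a gives $\Pi_E=-0.2\pm0.9$ and $\Pi_{Ma}=-0.04\pm0.15$ mas/cy \cite{Fienga}. With these values (\ref{pl}) and (\ref{free}) are weaker by factors of $3.4$ and $4.3$, and they still improve on (\ref{bench}) by an order of magnitude or more.

(ii) Relation (\ref{sigma}) belongs to the nonrelativistic model of \cite{GT17,GT18}, in which masses add and binding energies are ignored. The limits (\ref{llr}) and (\ref{free}) do not use it.

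(iii) If the rest frame is tied by hand to the present velocity of the Sun, the assumption on $\varphi$ fails and only (\ref{bench}) remains.

(iv) We give absolute differences only. A limit on $\Delta\alpha/\alpha$, such as the one quoted in \cite{GT18}, would require a lower bound on $|\alpha|$, and none is known.

\section{Conclusions}

We have studied a moving system of gravitating bodies in noncommutative phase space of canonical type. Its relative motion is independent of the common velocity exactly when $\eta/m$ is the same for all the bodies. Otherwise the constant relative acceleration (\ref{A}) appears. It produces the sidereal oscillation (\ref{sid}) of the Earth-Moon distance and the enhanced perihelion precession (\ref{prec}).

These effects test the weak equivalence principle more sharply than the comparison of free fall accelerations toward the Sun. In the CMB frame, the values of $\eta/m$ for the Earth and the Moon agree to $3\cdot10^{-22}\,\mathrm{s}^{-1}$ from Lunar ranging, and to $3\cdot10^{-23}\,\mathrm{s}^{-1}$ from the planets. For the neutron and the hydrogen atom they agree to $3\cdot10^{-21}\,\mathrm{s}^{-1}$. For an arbitrary frame, the revolution of the Sun around the Galaxy gives the limits (\ref{main}), which are only ten times weaker than the planetary limits in the CMB frame.

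As a consequence, the contribution of momentum noncommutativity to the E\"otv\"os parameter (\ref{eot}) is at most $1.5\cdot10^{-15}$ for an arbitrary frame and $1.5\cdot10^{-16}$ for the CMB frame. Both values are well below the present accuracy of Lunar laser ranging. Further progress should come from including the two components of ${\bf A}$ directly in the fits of planetary ephemerides.

\end{document}
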